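\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Feynman polytopes for arbitrary Minkowski kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the facets of the Newton polytope of the product of the Symanzik polynomials for
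  every Feynman graph with arbitrary real masses and real Minkowski momenta. This removes the
  genericity hypothesis from a theorem of Schultka. The infrared facets correspond to certain
  divisions of the graph into hard, jet and soft parts, and their normal vectors have entries $0$,
  $1$ and $2$. We also prove that the polytope is a generalized permutahedron if and only if the
  graph avoids two types of minors with at most four edges. Both results fail in signature $(2,2)$,
  where facet normals can be exponentially large.

  As a consequence we obtain a power-counting theorem for on-shell integrals. An extension of the
  method shows that, when the masses and momenta are real Laurent series in a small parameter, all
  facet regions of the expansion by regions have integral scaling exponents.
\end{abstract}

\section{Introduction}

Perturbative scattering amplitudes are assembled from Feynman integrals, and the first step in
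computing such an integral is to locate its divergences. For a scalar graph $G$ with edge set $E$,
the integral is, up to Gamma factors,
\begin{equation}\label{eq:integral}
  I_{G}(\lambda,D)=\int_{P^{E}(\R^{+})}\prod_{x\in E}\alpha_{x}^{\lambda_{x}-1}
  \left(\frac{\psi_{G}}{\Phi_{G}}\right)^{\omega_{G}}\frac{\Omega_{P^{E}}}{\psi_{G}^{D/2}},
  \qquad \omega_{G}=\sum_{x\in E}\lambda_{x}-\frac{D}{2}h^{1}(G).
\end{equation}
The Symanzik polynomials $\psi_{G}$ and $\Phi_{G}$ determine the \emph{Feynman polytope} $P_{G}$,
which is the Newton polytope of $\psi_{G}\Phi_{G}$. When the coefficients of $\Phi_{G}$ lie in an
open half-plane, each facet of $P_{G}$ contributes one convergence condition and one series of
possible poles (\cite{NP}, \cite{BFP}, \cite{Sch}).

Building on work of Speer (\cite{Speer}) and Brown (\cite{Brown}), Schultka showed that $P_{G}$ is a
generalized permutahedron for generic euclidean kinematics, and he listed the subgraphs which define
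its facets (\cite[Thm. 4.15, Cor. 4.18]{Sch}). In a scattering process, however, the external
particles lie on their mass shell. Monomials then drop out of $\Phi_{G}$, and the theorem already
fails for the massless box. The permutahedral structure underlies fast numerical integration
(\cite{Bor}, \cite{BMT}), and several further sufficient conditions for it have been found
(\cite{TH}, \cite{Wal}, \cite{DHPT}, \cite{BMT}; see \cite{BMT2} for a summary).

Less is known about the facets in the on-shell case. Arkani-Hamed, Hillman and Mizera (\cite{AHM})
proposed a description in which each facet still belongs to a single subgraph. The closest proved
result concerns the expansion by regions. Following a proposal of Gardi, Herzog, Jones, Ma and
Schlenk (\cite{GHJMS}), Ma showed that only hard, collinear and soft scalings occur in the on-shell
expansion of massless wide-angle scattering (\cite{Ma1}). He later treated more general massless
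wide-angle limits, assuming a certain pattern for the regions (\cite{Ma2}). These theorems do not
cover massive propagators or collinear external momenta.

In this paper we compute $P_{G}$ for all real masses and all real Minkowski momenta. We call two
subgraphs $\gamma\subseteq\eta$ an infrared pair if $\eta$ carries all masses and momenta and every
block of $\eta/\gamma$ is scaleless. Write $\mu(\gamma)=\sum_{x\in\gamma}\mu_{x}$. Our main result,
Theorem \ref{thm:main}, says that $P_{G}$ is cut out of the hyperplane $\mu(E)=2h^{1}(G)+1$ by
\begin{equation*}
  \mu(\gamma)\ge 2h^{1}(\gamma)\qquad\text{and}\qquad
  \mu(\gamma)+\mu(\eta)\ge 2h^{1}(\gamma)+2h^{1}(\eta)+2,
\end{equation*}
where the first inequality runs over subgraphs and the second over infrared pairs. It also says
exactly which of these inequalities are facets. The three parts $\gamma$, $\eta/\gamma$ and $G/\eta$
are the hard, jet and soft subgraphs known from the analysis of pinch surfaces (\cite{Ste}). Pairs
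cannot be avoided: the massless non-planar double box has a facet which belongs to no single
subgraph, and this facet changes the domain of convergence (Example \ref{exam:box}).

We then determine when Schultka's conclusion remains true. By Theorem \ref{thm:gp}, the polytope
$P_{G}$ is a generalized permutahedron if and only if $G$ has no minor of two explicit types, with at
most four edges each. Both theorems rest on a formula for the support function of $P_{G}$ in terms of
shortest paths, which holds for all complex kinematics. The Minkowski signature enters only through
the fact that orthogonality is a transitive relation on non-zero causal vectors. Some such input is
necessary, since both theorems fail in signature $(2,2)$ (Prop. \ref{prop:split} and Remark
\ref{rem:split}).

In the final section, the masses and momenta are real Laurent series in a parameter $t$. We prove
that every facet region of the limit $t\to0$ scales the variables $\alpha_{x}$ by integral powers of
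$t$ (Theorem \ref{thm:regions}). All of our results concern Newton polytopes. We make no claims about
the singularities or hidden regions which come from zeros of $\Phi_{G}$ at positive $\alpha$.

\section{Symanzik polynomials and spanning trees}

In this section the kinematics are arbitrary. The facts about polytopes which we use are recalled in
the appendix.

\paragraph{Feynman graphs.}
A \emph{Feynman graph} is a connected graph $G$, possibly with multiple edges and self-loops, with a
mass $m_{x}\in\mathbb{C}$ for each edge $x\in E$ and a momentum $q_{v}$ for each vertex. The momenta
lie in a real or complex vector space with a symmetric bilinear form, and they sum to zero. We put
$\alpha^{I}=\prod_{x\in I}\alpha_{x}$ and
\begin{equation*}
  \psi_{G}=\sum_{T}\alpha^{E\setminus T},\qquad
  \varphi_{G}=\sum_{F}q_{F}^{2}\,\alpha^{E\setminus F},\qquad
  \Phi_{G}=\varphi_{G}+\psi_{G}\sum_{x\in E}m_{x}^{2}\alpha_{x}.
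\end{equation*}
Here $T$ runs over spanning trees, $F$ runs over spanning $2$-forests, and $q_{F}$ is the total
momentum of one component of $F$.

We identify a subgraph $\gamma$ with its set of edges and let it contain all vertices. Its loop
number is $h^{1}(\gamma)$ and its indicator vector is $\one_{\gamma}\in\R^{E}$. In the quotient
$G/\gamma$, each component of $\gamma$ becomes one vertex, which receives the sum of the momenta. A
subgraph $\eta$ is \emph{mass-momentum spanning} (m.m.) if it contains all massive edges and each of
its components has total momentum zero. For generic momenta, this is the notion of \cite{Brown}.

Two distinct edges belong to the same \emph{block} if they lie on a common cycle. If $\eta$ is m.m.
and $\gamma\subseteq\eta$, we regard a block $B$ of $\eta/\gamma$ as a Feynman graph by contracting
all other edges of its connected component. We write $W_{B}$ for the span of the vertex momenta of
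this graph, and call $B$ \emph{scaleless} if $\Phi_{B}=0$. A Feynman graph without scaleless blocks is
\emph{s-irreducible}.

\paragraph{Fundamental graphs.}
Fix an orientation of the edges and a spanning tree $T$. There is a unique way to route the momenta
$q_{v}$ through $T$. Let $k_{x}$ be the resulting momentum of the edge $x$, so that $k_{x}=0$ for
$x\notin T$. We call $x$ \emph{on-shell} if $k_{x}^{2}+m_{x}^{2}=0$ and \emph{off-shell} otherwise.
These notions depend on $T$. An edge with $k_{x}=0$ is on-shell exactly when it is massless.

For $e\in T$ and $f\notin T$, we write $e\prec f$ if $e$ lies on the fundamental cycle of $f$, i.e.
on the cycle in $T\cup\{f\}$. We then call $e$ and $f$ \emph{neighbours}. This defines a bipartite
graph with vertex set $E$, the \emph{fundamental graph} of $T$. The following facts are standard or
immediate from the definitions (see \cite{Oxley}).
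\begin{enumerate}[(T1)]
\item The blocks of $G$ are the connected components of the fundamental graph.
\item The set $T\cap\gamma$ is a maximal forest of $\gamma$ if and only if $e\prec f\in\gamma$
  implies $e\in\gamma$. We then say that $T$ is \emph{adapted} to $\gamma$. Every chain of subgraphs
  has an adapted tree.
\item Let $T$ be adapted to $\gamma\subseteq\eta$. The fundamental graph of $\eta/\gamma$ is the
  induced subgraph on $\eta\setminus\gamma$. The subgraph $\eta$ is m.m. if and only if $k_{x}$ and
  $m_{x}$ vanish for all $x\notin\eta$. In this case the edges of $\eta/\gamma$ have the same momenta
  as in $G$.
\item A vector $w\in\R^{E}$ attains its maximum over the Newton polytope $P(\psi_{G})$ at
  $\one_{E\setminus T}$ if and only if it lies in the cone
  $\sigma_{T}=\{w\ \vert\ w_{e}\le w_{f}\text{ for all }e\prec f\}$.
\end{enumerate}

\paragraph{Active walks.}
For a polynomial $g$, let $\trop g(w)=\max_{\mu\in P(g)}\langle\mu,w\rangle$. In view of (T4), the
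polytope $P_{G}$ is known once we know the function
\begin{equation*}
  \tau(w)=\trop\Phi_{G}(w)-\trop\psi_{G}(w).
\end{equation*}

\begin{defin}
  A \emph{walk} is a sequence $\pi=(e_{0},f_{1},e_{1},\ldots,f_{n},e_{n})$ with $n\ge1$ and
  $e_{i-1}\prec f_{i}\succ e_{i}$, in which repetitions are allowed. Its weight and its coefficient
  are
  \begin{equation*}
    w(\pi)=\sum_{i=0}^{n}w_{e_{i}}-\sum_{i=1}^{n}w_{f_{i}},\qquad \kappa(\pi)=k_{e_{0}}\cdot k_{e_{n}}.
  \end{equation*}
  We also regard each edge $x\in E$ as a \emph{trivial} walk, with weight $w_{x}$ and coefficient
  $k_{x}^{2}+m_{x}^{2}$. A walk is \emph{active} if its coefficient is non-zero. It is \emph{reduced}
  if it is trivial, of the form $(e,f,e)$, or an induced path of the fundamental graph.
\end{defin}

Let $w\in\sigma_{T}$. A \emph{subwalk} $(e_{i},\ldots,e_{j})$ has at least the weight of $\pi$, and
a proper subwalk has larger weight if $w$ is in the interior of $\sigma_{T}$. We give the step
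between two neighbours $x,y$ the length $|w_{x}-w_{y}|$. Let $\ell(\pi)$ be the length of $\pi$, and
let $d(x,y)\in[0,\infty]$ be the resulting distance on $E$. Then
\begin{equation}\label{eq:length}
  2w(\pi)=w_{e_{0}}+w_{e_{n}}-\ell(\pi),\qquad\text{and hence}\qquad
  w(\pi)\le w_{x}\ \text{ for all $x$ on $\pi$.}
\end{equation}

\begin{thm}\label{thm:walks}
  For all $w\in\sigma_{T}$ we have
  \begin{equation*}
    \tau(w)=\max\{w(\pi)\ \vert\ \pi\text{ is an active walk}\},
  \end{equation*}
  and it suffices to take the maximum over reduced walks. In particular, $\Phi_{G}=0$ if and only if
  there is no active walk.
\end{thm}

\begin{proof}
  We first replace a non-trivial walk by a reduced one with the same ends. If $e_{0}=e_{n}$, we take
  $(e_{0},f_{1},e_{0})$. Otherwise we take a minimal subsequence which is still a walk from $e_{0}$
  to $e_{n}$. The length does not increase, so the weight does not decrease. There are finitely many
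  reduced walks, so by continuity we may assume that $w$ is in the interior of $\sigma_{T}$.

  Recall that $\varphi_{G}/\psi_{G}$ is the stationary value of $\sum_{x}\alpha_{x}p_{x}^{2}$ over all
  routings $(p_{x})$ of the momenta through $G$. These satisfy
  $p_{e}=k_{e}+\sum_{f\notin T}A_{ef}p_{f}$, where $A_{ef}=\pm1$ if $e\prec f$ and $A_{ef}=0$
  otherwise. Let $X$ and $Y$ be the diagonal matrices of the variables in $T$ and in $E\setminus T$.
  Completing the square gives
  \begin{equation*}
    \frac{\varphi_{G}}{\psi_{G}}=k^{\top}\left(X-XA(Y+A^{\top}XA)^{-1}A^{\top}X\right)k
    =\sum_{n\ge0}(-1)^{n}k^{\top}X\left(AY^{-1}A^{\top}X\right)^{n}k.
  \end{equation*}
  Therefore $\Phi_{G}/\psi_{G}=\sum_{\pi}\pm\kappa(\pi)\alpha^{\pi}$, where
  $\alpha^{\pi}=\prod_{i}\alpha_{e_{i}}/\prod_{i}\alpha_{f_{i}}$ and the sign is invariant under
  reversal of $\pi$. Give $\alpha_{x}$ the degree $w_{x}$. Only finitely many terms have degree above
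  any given bound, so the series is well-defined, and its top degree is $\tau(w)$.

  It remains to exclude cancellations. The monomial $\alpha^{\pi}$ records how often $\pi$ visits
  each edge. If $\pi$ is reduced, the only walks with these multiplicities are $\pi$ and its
  reverse. Thus the coefficient of $\alpha^{\pi}$ in the series is $\pm\kappa(\pi)$ or
  $\pm2\kappa(\pi)$.
\end{proof}

\begin{col}
  A block $B$ is scaleless if and only if it is a single on-shell edge, or it is massless and
  $W_{B}\cdot W_{B}=0$.
\end{col}

\begin{proof}
  The $k_{e}$ with $e\in B$ span $W_{B}$. If $B$ has at least two edges, then by (T1) any two of its
  tree edges, equal or not, are the ends of a non-trivial walk.
\end{proof}

\paragraph{Normal cones.}
Suppose that $\Phi_{G}\neq0$, and consider the polyhedral cone
\begin{equation*}
  C_{T}=\{w\in\sigma_{T}\ \vert\ w(\pi)\le0\text{ for all active walks }\pi\}.
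\end{equation*}
For $w\in C_{T}$, we call an active walk \emph{tight} if $w(\pi)=0$. The smallest face of $C_{T}$
containing $w$ spans the space $L_{w}$ of all $u\in\R^{E}$ such that
\begin{equation*}
  u_{e}=u_{f}\ \text{ whenever $e\prec f$ and $w_{e}=w_{f}$},\qquad
  u(\pi)=0\ \text{ for all tight walks $\pi$.}
\end{equation*}

\begin{prop}\label{prop:cayley}
  Every $w\in C_{T}$ gives an inequality
  \begin{equation}\label{eq:valid}
    \langle\mu,w\rangle\le2\langle\one_{E\setminus T},w\rangle
  \end{equation}
  which is valid on $P_{G}$. We have $\dim P_{G}=|E|-1-\dim L_{0}$. If $L_{0}=0$, then
  \eqref{eq:valid} gives a bijection between the facets of $P_{G}$ and the rays, other than
  $-\R^{+}\one_{E}$, which are extremal in some $C_{T}$.
\end{prop}

\begin{proof}
  By Theorem \ref{thm:walks}, $C_{T}$ is the outer normal cone of $Q=P(\psi_{G}+\Phi_{G})$ at the
  vertex $\one_{E\setminus T}$. The polytope $Q$ is the Cayley polytope of $P(\psi_{G})$ and
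  $P(\Phi_{G})$, and its middle slice is $\frac12P_{G}$. A facet of $Q$ whose normal is not
  $\pm\one_{E}$ contains a vertex $\one_{E\setminus T}$, and $\one_{E}$ lies in no $C_{T}$. The
  claims now follow from the appendix.
\end{proof}

\section{The facets of the Feynman polytope}

\paragraph{Transitive kinematics.}
We say that $G$ has \emph{Minkowski kinematics} if the masses are real and the momenta lie in a real
space of signature $(-,+,\ldots,+)$ and of any dimension. We only need the following consequence of
this assumption.

\begin{defin}
  The kinematics of $G$ are \emph{transitive} if, for every spanning tree and all on-shell edges
  $a,b,c$ (not necessarily distinct) with $k_{b}\neq0$,
  \begin{equation*}
    k_{a}\cdot k_{b}=k_{b}\cdot k_{c}=0\quad\Longrightarrow\quad k_{a}\cdot k_{c}=0.
  \end{equation*}
\end{defin}

\begin{exam}\label{exam:transitive}
  All Minkowski kinematics are transitive. Indeed, on-shell momenta satisfy $k^{2}\le0$, and two
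  non-zero vectors of this kind are orthogonal only if they are lightlike and proportional.

  The condition also holds when every on-shell edge has momentum zero. This is so for the complex
  generic euclidean kinematics of \cite{Sch}, and for all real euclidean kinematics. Finally, it holds
  for complex wide-angle kinematics, where the only non-zero on-shell momenta are, up to sign,
  single external momenta, no two of which are orthogonal.
\end{exam}

\paragraph{Infrared pairs.}

\begin{defin}
  An \emph{infrared pair} $(\gamma,\eta)$ consists of subgraphs $\gamma\subseteq\eta\subseteq E$ such
  that $\eta$ is m.m. and all blocks of $\eta/\gamma$ are scaleless. The blocks of $\gamma$ are called
  \emph{hard}, those of $\eta/\gamma$ are called \emph{jets}, and those of $G/\eta$ are called
  \emph{soft}.
\end{defin}

A soft block $S$ is \emph{attached} to a jet $J$ if some cycle of $(\eta\cup S)/\gamma$ meets both.
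It \emph{couples} two jets $J,J'$, which may coincide, if it is attached to both and
$W_{J}\cdot W_{J'}\neq0$. Two jets are \emph{linked} if some soft block couples each of them to one
and the same jet. The \emph{classes} of jets are those of the equivalence relation generated by being
linked.

\begin{defin}
  An infrared pair $(\gamma,\eta)$ is \emph{irreducible} if it satisfies the following conditions.
  \begin{enumerate}[(P1)]
  \item Every jet $J$ has $W_{J}\neq0$.
  \item There is no hard block $H$ for which $(\gamma\setminus H,\eta)$ is an infrared pair.
  \item Either there is no jet and exactly one soft block, or there is exactly one class of jets and
    every soft block couples some pair of jets.
  \end{enumerate}
  We denote the set of irreducible pairs by $\mathcal{S}_{G}$. We write $\mathcal{H}_{G}$ for the set
  of subgraphs $\gamma\subsetneq E$ which have exactly one block and for which $G/\gamma$ is
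  s-irreducible.
\end{defin}

\begin{thm}\label{thm:main}
  Let $G$ have transitive kinematics, for instance arbitrary Minkowski kinematics, and let
  $\Phi_{G}\neq0$. Then $P_{G}$ consists of the $\mu\in\R^{E}$ with $\mu(E)=2h^{1}(G)+1$ and
  \begin{align}
    \mu(\gamma)&\ge2h^{1}(\gamma)&&\text{for all }\gamma\subseteq E,\label{eq:uv}\\
    \mu(\gamma)+\mu(\eta)&\ge2h^{1}(\gamma)+2h^{1}(\eta)+2&&\text{for all infrared pairs }(\gamma,\eta).\label{eq:ir}
  \end{align}
  It has dimension $|E|-1$ if and only if $G$ is s-irreducible. In that case, the inequalities
  \eqref{eq:uv} for $\gamma\in\mathcal{H}_{G}$ and \eqref{eq:ir} for $(\gamma,\eta)\in\mathcal{S}_{G}$
  define the facets of $P_{G}$, each exactly once.
\end{thm}

\begin{remark}
  If every on-shell edge has momentum zero, then (P1) forces $\gamma=\eta$, and \eqref{eq:ir} becomes
  $\mu(\gamma)\ge2h^{1}(\gamma)+1$. This gives back the facet presentation of \cite{Sch} and extends
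  it to exceptional euclidean momenta.
\end{remark}

To prove the theorem, we first find generators of the cones $C_{T}$ and then decide which of them are
extremal. We assume its hypotheses until the proof is complete.

\paragraph{Generators of the normal cones.}
Let $T$ be adapted to $\gamma\subseteq\eta$. By (T3) and Theorem \ref{thm:walks}, the pair
$(\gamma,\eta)$ is infrared if and only if
\begin{equation}\label{eq:criterion}
  k_{x}=0\text{ and }m_{x}=0\text{ for all }x\notin\eta,\quad\text{and}\quad
  \eta\setminus\gamma\text{ contains no active walk.}
\end{equation}
We associate to it the vector $w^{\gamma,\eta}=\one_{E\setminus\gamma}+\one_{E\setminus\eta}$, which
is $0$ on the hard blocks, $1$ on the jets and $2$ on the soft blocks.

\begin{prop}\label{prop:generators}
  The cone $C_{T}$ is generated by the vectors $-\one_{\gamma}$ and $w^{\gamma,\eta}$, taken over the
  subgraphs and the infrared pairs to which $T$ is adapted.
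\end{prop}

\begin{proof}
  These vectors lie in $\sigma_{T}$, and $-\one_{\gamma}\in C_{T}$ by \eqref{eq:length}. Let
  $w=w^{\gamma,\eta}$ and let $\pi$ be active. If $\pi$ meets $\gamma$, then $w(\pi)\le0$ by
  \eqref{eq:length}. Otherwise \eqref{eq:criterion} shows that its ends lie in jets and that it meets
  a soft block. Then $\ell(\pi)\ge2$, and again $w(\pi)\le0$.

  Conversely, let $w\in C_{T}$. Its negative part
  $\min(w,0)=-\int_{0}^{\infty}\one_{\{w<-\theta\}}\,\df\theta$ is a non-negative combination of
  generators of the first kind. Its positive part $\max(w,0)$ lies in $C_{T}$: a walk which meets
  $\{w\le0\}$ is covered by \eqref{eq:length}, and every other walk keeps its weight. So we may assume
  $w\ge0$. Off-shell edges are active walks, hence $w$ vanishes on them.

  Let $R$ be the set of edges $e$ with $k_{e}\neq0$ and $w_{e}>0$. These are on-shell tree edges.
  Define
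  \begin{equation*}
    \rho_{x}=\max\Big(0,\ \max_{e\in R}\big(w_{e}-d(e,x)\big)\Big),\qquad
    \xi=\frac{w+\rho}{2},\qquad\zeta=\frac{w-\rho}{2}.
  \end{equation*}
  We have $0\le\rho\le w$, with $\rho=w$ on $R$, and $|\rho_{x}-\rho_{y}|\le|w_{x}-w_{y}|$ for
  neighbours $x,y$. Thus $0\le\zeta\le\xi$ and $\xi,\zeta\in\sigma_{T}$. For $\theta>0$, the tree $T$
  is therefore adapted to the subgraphs $\gamma_{\theta}=\{\xi<\theta\}\subseteq
  \eta_{\theta}=\{\zeta<\theta\}$, and
  \begin{equation*}
    w=\xi+\zeta=\int_{0}^{\infty}w^{\gamma_{\theta},\eta_{\theta}}\,\df\theta.
  \end{equation*}
  It remains to verify \eqref{eq:criterion} for these pairs.

  Suppose $k_{x}\neq0$ or $m_{x}\neq0$. If $w_{x}>0$, then $x$ is on-shell, so $k_{x}\neq0$ and
  $x\in R$. Hence $\zeta_{x}=0$ whether or not $w_{x}$ vanishes, and $x\in\eta_{\theta}$.

  Every edge $x$ of $Z=\eta_{\theta}\setminus\gamma_{\theta}$ has $w_{x}\ge\rho_{x}>0$. So $x$ is
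  on-shell, and we can choose $\hat x\in R$ with $\rho_{x}=w_{\hat x}-d(\hat x,x)$. We take
  $\hat x=x$ if $x\in R$. For $x\prec y$ in $Z$, let $\pi$ consist of a shortest path from $\hat x$
  to $x$, the step to $y$, and a shortest path from $y$ to $\hat y$. By \eqref{eq:length},
  \begin{equation*}
    2w(\pi)=\rho_{x}+\rho_{y}-(w_{y}-w_{x})=2(\xi_{x}-\zeta_{y})>0.
  \end{equation*}
  So $\pi$ is not active, which means $k_{\hat x}\cdot k_{\hat y}=0$. Now consider a non-trivial walk
  in $Z$ whose ends $e,e'$ have non-zero momenta. Then $\hat e=e$ and $\hat e'=e'$, and applying
  transitivity along the walk gives $k_{e}\cdot k_{e'}=0$. Thus $Z$ contains no active walk.
\end{proof}

\begin{remark}
  The numbers $\zeta_{x}$ and $\xi_{x}$ play the role of the scaling exponents of the two light-cone
  components of a momentum, as in the momentum modes of \cite{Ma2}. Growing balls around terminals
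  and passing to level sets is a standard device for half-integrality results in linear programming;
  compare the multiway cut problem (\cite{GVY}).
\end{remark}

\paragraph{Extremal rays.}
In the next two lemmas, $T$ is any adapted tree.

\begin{lem}\label{lem:uv}
  For $w=-\one_{\gamma}$, the dimension of $L_{w}$ is the number of blocks of $\gamma$ plus the number
  of scaleless blocks of $G/\gamma$.
\end{lem}

\begin{proof}
  By (T1) and (T3), the first set of equations for $L_{w}$ says that $u$ is constant on the blocks of
  $\gamma$ and of $G/\gamma$. The tight walks are the active walks in $E\setminus\gamma$. Each of them
  forces $u$ to vanish on the block which contains it.
\end{proof}

\begin{lem}\label{lem:ir}
  Let $w=w^{\gamma,\eta}$ for an infrared pair. If a jet $J$ has $W_{J}=0$, then $\one_{J}\in L_{w}$.
  If {\rm(P1)} holds, then $\dim L_{w}$ is the sum of the number of hard blocks violating {\rm(P2)},
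  the number of soft blocks which couple no pair of jets, and the number of classes of jets.
\end{lem}

\begin{proof}
  The first set of equations says that $u$ has a constant value $u_{B}$ on each hard block, jet and
  soft block $B$. The ends of an active walk lie in $\eta$. By \eqref{eq:length}, it is tight if and
  only if the sequence of blocks it visits is, up to reversal, one of
  \begin{equation*}
    (H),\qquad(H,J),\qquad(J,H,J'),\qquad(J,S,J'),
  \end{equation*}
  with $H$ hard, $S$ soft and $J,J'$ jets. The equation $u(\pi)=0$ reads $u_{H}=0$ in the first three
  cases and $u_{S}=u_{J}+u_{J'}$ in the last. Each jet in this list contains an end of the walk, which
  proves the first claim. From now on we assume (P1).

  We claim that a hard block $H$ meets a tight walk if and only if $(\gamma\setminus H,\eta)$ is not
  infrared. The tree $T$ is adapted to this pair, so the second condition says that
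  $H\cup(\eta\setminus\gamma)$ contains an active walk $\pi$. A tight walk meeting $H$ is such a walk.
  Conversely, any such $\pi$ meets $H$, and we may assume that it is non-trivial. Distinct jets
  contain no neighbouring edges, so the ends $e,e'$ of $\pi$ lie in $H$ or in jets adjacent to $H$.
  They can then be joined by a non-trivial walk of one of the first three kinds, unless $e=e'$ and
  $H=\{e\}$. In that case $k_{e}^{2}\neq0$. If $e$ is off-shell, it is itself a tight walk. If $e$ is
  on-shell, take a jet adjacent to it and an edge $b$ of this jet with $k_{b}\neq0$. Transitivity for
  $e,b,e$ gives $k_{e}\cdot k_{b}\neq0$, so there is a tight walk from $e$ to $b$. This proves the
  claim.

  By (T1) and (T3), a soft block is attached to a jet exactly when the two are adjacent in the
  fundamental graph. The remaining equations are therefore
  \begin{equation}\label{eq:couple}
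    u_{S}=u_{J}+u_{J'}\qquad\text{whenever $S$ couples $J$ and $J'$.}
  \end{equation}
  They force $u$ to be constant on each class of jets. Suppose that $S$ couples both $J_{1},J_{2}$ and
  $J_{3},J_{4}$. By transitivity, none of the four spaces $W_{J_{i}}$ is orthogonal to both spaces of
  the other pair. After exchanging $J_{3}$ and $J_{4}$ if necessary, $S$ thus couples $J_{1},J_{4}$ and
  $J_{2},J_{3}$. So $J_{1}$ is linked to $J_{3}$ and $J_{2}$ is linked to $J_{4}$. It follows that any
  choice of values on the classes extends to a solution of \eqref{eq:couple}, and that $u_{S}$ stays
  free exactly when $S$ couples no pair.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:main}]
  On the hyperplane $\mu(E)=2h^{1}(G)+1$, the inequality \eqref{eq:valid} becomes \eqref{eq:uv} for
  $w=-\one_{\gamma}$ and \eqref{eq:ir} for $w=w^{\gamma,\eta}$. So both are valid on $P_{G}$.
  Conversely, let a point $\mu$ of the hyperplane satisfy them, and let $w\in\R^{E}$. After adding a
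  multiple of $\one_{E}$ we have $\tau(w)=0$, so that $w$ lies in some $C_{T}$. By Prop.
  \ref{prop:generators}, $\mu$ satisfies \eqref{eq:valid}, whose right hand side is the maximum of $w$
  on $P_{G}$. Hence $\mu\in P_{G}$. The statement about the dimension follows from Prop.
  \ref{prop:cayley} and Lemma \ref{lem:uv} for $\gamma=\emptyset$.

  Now let $G$ be s-irreducible. By Prop. \ref{prop:cayley} and Prop. \ref{prop:generators}, we have to
  find the non-zero generators $w\neq-\one_{E}$ with $\dim L_{w}=1$. For $w=-\one_{\gamma}$, Lemma
  \ref{lem:uv} gives the condition $\gamma\in\mathcal{H}_{G}$. Let $w=w^{\gamma,\eta}\neq0$. If
  $\dim L_{w}=1$ and some jet has $W_{J}=0$, then $w=\one_{J}$. In this case $\gamma$ is m.m. and
  $2w=w^{\gamma,\gamma}$, so we may assume (P1). The last two terms in Lemma \ref{lem:ir} then add up
  to at least one, with equality if and only if (P3) holds. Hence $\dim L_{w}=1$ if and only if the
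  pair is irreducible. Finally, two distinct pairs span the same ray only if they are $(\gamma,E)$
  and $(\gamma,\gamma)$, and then the first one violates (P1).
\end{proof}

\paragraph{Power counting.}
We define $\omega_{\gamma}$ and $\omega_{G/\gamma}$ as in \eqref{eq:integral}. For an infrared pair,
we set $\omega_{\gamma,\eta}=\omega_{G/\gamma}+\omega_{G/\eta}$ if $\gamma\neq\eta$, and
$\omega_{\gamma,\gamma}=\omega_{G/\gamma}$.

\begin{col}\label{col:convergence}
  Let $G$ be s-irreducible with transitive kinematics, and let the non-zero coefficients of $\Phi_{G}$
  lie in an open half-plane bounded by a line through $0$. Then \eqref{eq:integral} converges
  absolutely if and only if $\Real\omega_{\gamma}>0$ for all $\gamma\in\mathcal{H}_{G}$ and
  $\Real\omega_{\gamma,\eta}<0$ for all $(\gamma,\eta)\in\mathcal{S}_{G}$. It is the product of an
  entire function of $(\lambda,D)$ with
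  \begin{equation*}
    \prod_{\gamma\in\mathcal{H}_{G}}\Gamma(\omega_{\gamma})
    \prod_{(\gamma,\eta)\in\mathcal{S}_{G}}\Gamma(-\omega_{\gamma,\eta}).
  \end{equation*}
\end{col}

\begin{proof}
  For a primitive outer facet normal $w\in\Z^{E}/\Z\one_{E}$ of $P_{G}$, put
  \begin{equation*}
    s_{w}=\tfrac{D}{2}\trop\psi_{G}(w)+\omega_{G}\tau(w)-\langle\lambda,w\rangle.
  \end{equation*}
  By \cite[Thm. 3.1]{Sch}, the integral converges absolutely if and only if $\Real s_{w}>0$ for all
  such $w$. By \cite{BFP} (see also \cite[Thm. 3.6]{Sch}), it is an entire function times
  $\prod_{w}\Gamma(s_{w})$. The primitive normals are $-\one_{\gamma}$, $w^{\gamma,\eta}$ for
  $\gamma\neq\eta$, and $\frac12w^{\gamma,\gamma}$. The function $\tau$ vanishes on them, and $s_{w}$
  is $\omega_{\gamma}$ or $-\omega_{\gamma,\eta}$.
\end{proof}

\begin{exam}\label{exam:box}
  The massless non-planar double box is the union of three paths $o\,o'v_{1}u$, $o\,v_{2}u$ and
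  $o\,v_{3}u$. Let pairwise non-parallel, future-directed lightlike momenta enter at $v_{1},v_{2},v_{3}$
  and leave at $o'$. All non-zero coefficients of $\Phi_{G}$ are then negative. Take $\gamma=\{oo'\}$
  and $\eta=\{oo',o'v_{1},ov_{2},ov_{3}\}$. The hard edge is off-shell, there are three jets, and the
  only soft block couples any two distinct jets. So the pair is irreducible, and $P_{G}$ has the facet
  normal $(0,1,1,1,2,2,2)$. If all $\lambda_{x}=1$, convergence requires $(6-D)+(3-D)<0$.

  On the other hand, a quotient of $G$ with vanishing $\Phi$ has at most two edges per loop. The
  single-subgraph conditions of \cite[Sec. VI]{AHM} ask that $\omega$ be positive on subgraphs and
  negative on such quotients. They hold for $4<D\le9/2$, where the integral diverges.
\end{exam}

\paragraph{Split signature.}
Without transitivity there is no bound on the facet normals, even for massless graphs in four
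dimensions.

\begin{prop}\label{prop:split}
  Let $n_{0}=1,n_{1},\ldots,n_{N}$ be integers such that each $n_{l}$ with $l\ge1$ has the form
  $n_{i}+n_{j}$ with $i,j<l$. Then there is a massless s-irreducible graph with $15N+6$ edges and real
  momenta in signature $(2,2)$, whose Feynman polytope has a facet normal with set of entries
  $\{n_{l},2n_{l}\ \vert\ 0\le l\le N\}$.
\end{prop}

This normal is primitive modulo $\one_{E}$, as it has the entries $1$ and $2$. The choice
$n_{l}=2^{l}$ gives exponential growth.

\begin{proof}
  Choose a basis $p,\bar p,p',\bar p'$ whose only non-zero products are
  $p\cdot\bar p=p'\cdot\bar p'=1$. The vector $r=p+\bar p+p'-\bar p'$ is null and orthogonal to none of
  $p,\bar p,p'$. We start from a star. Each spoke has a level and a momentum, which enters at its outer
  end and leaves at the centre. For each $l\ge0$ we take three spokes of level $l$ with momenta
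  $p,\bar p,r$. For each $l\ge1$ we fix a relation $n_{l}=n_{i}+n_{j}$ and add three spokes of levels
  $i,j,l$ with momenta $p,\bar p,p'$. We join their outer ends to a new vertex by a set $A_{l}$ of
  three edges. Finally, for each $l\ge0$ we join the outer ends of all spokes of level $l$ to a new
  vertex by a set of edges $B_{l}$.

  Let $T$ consist of the spokes and one edge from each $A_{l}$ and each $B_{l}$. Each of these sets is
  connected in the fundamental graph, and is adjacent exactly to the spokes it is joined to. All edges
  are on-shell and only the spokes carry momentum. The graph is a single block with an active walk, so
  it is s-irreducible.

  Let $w$ be $n_{l}$ on $A_{l}$ and on the spokes of level $l$, and $2n_{l}$ on $B_{l}$. Then
  $w\in\sigma_{T}$. An active walk which meets some $B_{l}$ has a subwalk of weight
  $n_{l}+n_{l}-2n_{l}=0$. Any other active walk joins the spokes with momenta $p,\bar p$ of some
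  $A_{l}$, and has weight at most $n_{i}+n_{j}-n_{l}=0$. Thus $w\in C_{T}$.

  Let $u\in L_{w}$. Then $u$ is constant on $B_{l}$, and its value there is the sum of its values on
  any two non-orthogonal spokes of level $l$. Since $p,\bar p,r$ are pairwise non-orthogonal, and no
  other spoke is orthogonal to $r$, all spokes of level $l$ have the same value $u_{l}$, and $B_{l}$
  has the value $2u_{l}$. On $A_{l}$, the value is $u_{l}$ because $w$ agrees on $A_{l}$ and its third
  spoke, and it is $u_{i}+u_{j}$ by the tight walk through $A_{l}$. Hence $u=u_{0}w$, and $w$ is a
  facet normal by Prop. \ref{prop:cayley}.
\end{proof}

\section{Generalized permutahedra}

Every Hepp sector lies in some $\sigma_{T}$. Hence $P_{G}$ is a generalized permutahedron if and only
if $\tau$ is linear on every Hepp sector, which holds if and only if $P(\Phi_{G})$ is a generalized
permutahedron. We count the empty polytope as one.

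\paragraph{Minors.}
A \emph{minor} of $G$ is obtained by repeatedly contracting an edge or deleting a massless edge which
is not a bridge. A spanning tree of a minor extends to a spanning tree of $G$ with the same momenta,
so minors inherit transitivity. We consider two types of Feynman graphs, each described in terms of a
spanning tree $T$.
\begin{description}
\item[Type A.] The edges are $a,b,f,x$, where $a=b$ is allowed. The edges $a,b\in T$ are on-shell
  with $k_{a}\cdot k_{b}\neq0$, the edge $f$ is massless, and $a,b\prec f$. The edge $x$ is off-shell,
  and it either lies in $T$ or is a self-loop.
\item[Type B.] There are four edges $a,b,f,g$. The edges of $T=\{a,b\}$ are on-shell, $a$ is massive
  and $k_{b}\neq0$. The edges $f,g$ are massless, $a,b,f$ form a triangle, and $g$ is parallel to $a$.
\end{description}
For example, a massless box with two adjacent lightlike legs and otherwise generic momenta has type A.

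\begin{thm}\label{thm:gp}
  For a Feynman graph $G$ with transitive kinematics, the following are equivalent:
  \begin{enumerate}
  \item $P_{G}$ is a generalized permutahedron.
  \item The Feynman polytope of every minor with at most four edges is a generalized permutahedron.
  \item $G$ has no minor of type A or B.
  \end{enumerate}
\end{thm}

Both types contain an on-shell edge of non-zero momentum. So $P_{G}$ is a generalized permutahedron
for all real euclidean kinematics, as expected in \cite[Conj. 3.7]{BMT}.

\paragraph{Shortening walks.}
For $Z\subseteq E$, let $G[Z]$ be obtained by contracting $T\setminus Z$ and removing the other edges
outside $Z$. It has the induced fundamental graph and the same momenta $k_{x}$. It is a minor if no
massive edge outside $T\cup Z$ has a neighbour in $Z$, because these edges then become self-loops.

If $e\prec f$, we can \emph{exchange} $e$ for $f$ to get a new spanning tree. The momenta change by
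$\pm k_{e}$ along the fundamental cycle of $f$. Every other fundamental cycle through $e$ is replaced
by its symmetric difference with that of $f$. In particular, a tree edge which is not a neighbour of
$f$ keeps its momentum and its neighbours.

We call a non-trivial reduced walk \emph{plain} if all its edges are on-shell and
$k_{e_{1}}=\ldots=k_{e_{n-1}}=0$. All edges of a plain walk other than its ends are massless. If
$n\ge2$, we can exchange $e_{1}$ for $f_{1}$, delete $e_{1}$ and contract $f_{1}$. No momentum changes,
and in the resulting minor $(e_{0},f_{2},e_{2},\ldots,e_{n})$ is a plain walk. We call this operation
\emph{shortening}.

\begin{lem}\label{lem:plain}
  Let $\pi$ be a reduced active walk of on-shell edges which has no active proper subwalk. Then $\pi$
  is plain. Suppose moreover that $x$ is an off-shell edge which lies in $T$ or has no neighbour on
  $\pi$, and that $G[\pi\cup\{x\}]$ is a minor. Then $G$ has a minor of type A.
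\end{lem}

\begin{proof}
  For $0<i<n$, the momentum $k_{e_{i}}$ is orthogonal to $k_{e_{0}}$ and $k_{e_{n}}$, so it vanishes by
  transitivity. Repeated shortening of $\pi$ turns $G[\pi\cup\{x\}]$ into a graph of type A.
\end{proof}

\begin{lem}\label{lem:massless}
  If $G$ is massless with transitive kinematics and has no minor of type A, then $P(\Phi_{G})$ is empty
  or a matroid polytope.
\end{lem}

\begin{proof}
  Let $\mathcal{F}$ be the set of spanning $2$-forests with $q_{F}^{2}\neq0$. We check the basis
  exchange axiom for their complements. Given $F,F'\in\mathcal{F}$ and $x\in F'\setminus F$, we need
  $y\in F\setminus F'$ with $F+x-y\in\mathcal{F}$. If $F+x$ contains a cycle, any edge $y\notin F'$ of
  this cycle will do, since the vertex partition is unchanged.

  Otherwise $T=F+x$ is a spanning tree. Its set $O$ of off-shell edges consists of the $y\in T$ with
  $T-y\in\mathcal{F}$, and it contains $x$. We are done unless $O\subseteq F'$. In that case $F'$
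  contributes a monomial to $\Phi_{G/O}$, so $E\setminus O$ contains an active walk. One with the
  fewest entries satisfies the hypotheses of Lemma \ref{lem:plain}, which gives a minor of type A.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:gp}]
  Contracting an edge $x$ extracts from $\Phi_{G}$ the coefficient of the lowest possible power of
  $\alpha_{x}$, and deleting a massless edge extracts that of the highest. So $P(\Phi_{G})$ is replaced
  by a face, possibly empty. Thus 1 implies 2.

  For a graph of type A or B, put $a'=b$ if $k_{b}^{2}\neq0$ and $a'=a$ otherwise. In type B,
  transitivity gives $k_{a}\cdot k_{b}\neq0$. Theorem \ref{thm:walks} and \eqref{eq:length} yield
  \begin{align*}
    \tau(w)&=\max(w_{x},\ w_{a'}+w_{b}-w_{f})&&\text{on }w_{x}\le w_{a}\le w_{b}\le w_{f}\text{ in type A},\\
    \tau(w)&=\max(2w_{a}-w_{g},\ w_{a'}+w_{b}-w_{f})&&\text{on }w_{a}\le w_{b}\le w_{g}\le w_{f}\text{ in type B}.
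  \end{align*}
  The first term dominates as $w_{f}\to\infty$, and the second as the smallest coordinate tends to
  $-\infty$. So $\tau$ is not linear on this sector, and 2 implies 3.

  Now assume 3, and suppose that $\tau$ is not linear on some Hepp sector. Then there are a vector
  $w\in\sigma_{T}$ with distinct coordinates and two reduced active walks $\pi,\pi'$ of maximal weight
  which define different linear forms. We normalize $\tau(w)=0$. Off-shell edges then have $w_{x}\le0$.
  A proper subwalk of $\pi$ or $\pi'$ has positive weight. Hence each of the two walks is either a
  single off-shell edge of weight $0$, or consists of edges of positive weight and is plain by Lemma
  \ref{lem:plain}. The neighbours of a massive edge outside $T$ have negative weight, so
  $G[\pi\cup\pi']$ is a minor. We replace $G$ by it. The two walks are still maximal, so $\tau$ is still
  not linear on the sector.

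  At most one of the walks is trivial. If one is, Lemma \ref{lem:plain} gives a minor of type A. So both
  are plain, all edges are on-shell, and all edges outside $T$ are massless. By Lemma
  \ref{lem:massless} there is a massive edge $e$. It is an end of $\pi$ or $\pi'$, so it has a
  neighbour, and $k_{e}^{2}\neq0$. We prove two claims about $\pi$. They apply equally to $\pi'$.

  \emph{The walk $\pi$ contains a neighbour of $e$.} Suppose not, and choose $g\succ e$. In
  $G[\pi\cup\{e,g\}]$ we shorten $\pi$ to $(a,f,b)$, exchange $b$ for $f$ and contract $f$. The edge $e$
  keeps its momentum and its neighbour $g$. If $b$ is massless, then $a\neq b$, and $a$ is now off-shell
  because $(k_{a}\pm k_{b})^{2}+m_{a}^{2}=\pm2k_{a}\cdot k_{b}$. In this case we delete $b$. If $b$ is
  massive, we contract $a$ unless $a=b$, and $b$ becomes a massive self-loop. In both cases we are left
  with $e$, $g$ and one off-shell edge, which form a minor of type A.

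  \emph{Every neighbour of $e$ is a neighbour of both ends of $\pi$.} Let $b\neq e$ be an end. Follow
  $\pi$ from $b$ to the first neighbour of $e$, and then step to $e$. This is a plain walk. If it has
  more than three entries, we shorten it to $(b,f,g,h,e)$ and restrict to these five edges. Exchanging
  $g$ for $h$ and contracting $h$ leaves a graph of type B with $a=e$. So the walk is $(b,f,e)$. If some
  $g\succ e$ were not a neighbour of $b$, then $G[\{e,b,f,g\}]$ would have type B.

  Since the walks are reduced, the claims give $\pi=(a,f,b)$ and $\pi'=(a',f',b')$, where all four ends
  are neighbours of both $f$ and $f'$. Maximality forces $w_{f}=w_{f'}$, so $f=f'$ and
  $w_{a}+w_{b}=w_{a'}+w_{b'}$. As the linear forms differ, we can choose the names so that $w_{a'}$ and
  $w_{b'}$ lie strictly between $w_{b}$ and $w_{a}$, with $w_{b}<w_{a}$. The walks $(a,f,a')$ and
  $(a,f,b')$ then have positive weight, so $k_{a}$ is orthogonal to $k_{a'}$ and $k_{b'}$. Transitivity
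  gives $k_{a'}\cdot k_{b'}=0$, although $\pi'$ is active. This contradiction shows that 3 implies 1.
\end{proof}

\begin{remark}\label{rem:split}
  The theorem fails in signature $(2,2)$. Take the massless graph $K_{2,3}$, with momenta
  $p_{1},p_{2},p_{3}$ at the two-valent vertices and $q$ at one of the other two. Let $p_{i}^{2}=0$,
  $2p_{i}\cdot p_{j}=1$ for $i\neq j$, $q^{2}=1$ and $2q\cdot p_{i}=-1$. This Gram matrix has signature
  $(2,2)$, and $(q+\sum_{i\in I}p_{i})^{2}=1-|I|+\binom{|I|}{2}$. Hence
  $\Phi_{G}=\alpha_{1}\alpha_{2}\alpha_{3}+\alpha_{4}\alpha_{5}\alpha_{6}$, while $\Phi$ has at most one
  monomial for every proper minor.
\end{remark}

\section{Kinematic limits}

\paragraph{Region vectors.}
Let $\K=\R((t))$, and let $\nu$ denote the order in $t$. We now consider Minkowski kinematics in which
the masses and the components of the momenta lie in $\K$. Write
$\psi_{G}+\Phi_{G}=\sum_{\mu}c_{\mu}\alpha^{\mu}$. A vector $w\in\R^{E}$ is a \emph{region vector} if
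the exponents which maximize $\langle\mu,w\rangle-\nu(c_{\mu})$ affinely span $\R^{E}$. The scalings
$\alpha_{x}\sim t^{-w_{x}}$ are the facet regions in the geometric approach to asymptotic expansions
(\cite{PS}, \cite{GHJMS}).

\begin{thm}\label{thm:regions}
  Every region vector lies in $\Z^{E}$.
\end{thm}

In many expansions, masses or transverse momenta scale like the square root of the small parameter.
In terms of that parameter, the theorem says that all region vectors are half-integral, at every loop
order.

A region vector is rational, and one of its maximizers has the form $\one_{E\setminus T}$. It is thus
a vertex of the polyhedron $C_{T}$ of all $w$ for which $\one_{E\setminus T}$ is a maximizer. If we
give $t$ the degree $-1$, the proof of Theorem \ref{thm:walks} applies without change and shows that
\begin{equation*}
  C_{T}=\{w\in\sigma_{T}\ \vert\ w(\pi)\le\nu(\kappa(\pi))\text{ for all walks }\pi\}.
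\end{equation*}

Enlarge momentum space by one orthonormal spacelike vector $\epsilon_{x}$ for each edge, and put
$K_{x}=k_{x}+m_{x}\epsilon_{x}$. By \eqref{eq:length}, the trivial walks and the walks with distinct
ends give the conditions
\begin{equation*}
  w_{x}+w_{y}-d(x,y)\le2\nu(K_{x}\cdot K_{y})\qquad(x,y\in E).
\end{equation*}
The remaining walks give $w_{e}-d(e,f)\le\nu(k_{e}^{2})$ for $e\in T$ and $f\notin T$. Since
$w_{e}\le\nu(k_{e}^{2}+m_{e}^{2})$, we can replace $k_{e}^{2}$ by $m_{e}^{2}$ here.

Let $\cO$ be the ring of real Puiseux series of non-negative order. For rational $w\in\sigma_{T}$, let
$M_{x}$ be the $\cO$-module generated by $t^{-w_{x}/2}K_{x}$, together with all $\epsilon_{y}$ if
$x\notin T$. The conditions above say that $w\in C_{T}$ if and only if
\begin{equation}\label{eq:modules}
  t^{d(x,y)/2}\,M_{x}\cdot M_{y}\subseteq\cO\qquad\text{for all }x,y\in E,
\end{equation}
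with the convention $t^{\infty}=0$.

\paragraph{Self-dual modules.}
Choose light-cone coordinates $v=(v^{+},v^{-},v^{\perp})$ with $v^{2}=(v^{\perp})^{2}-2v^{+}v^{-}$,
such that the $\epsilon_{y}$ are among the transverse coordinate vectors $\epsilon_{i}$. For a
transverse vector $z$ with entries in $\K$, consider the basis
\begin{equation*}
  b_{z}=(1,\tfrac12z^{2},z),\qquad\bar b=(0,1,0),\qquad b_{z,i}=(0,z_{i},\epsilon_{i}).
\end{equation*}
The vector $\bar b$ is null and orthogonal to all $b_{z,i}$. The other products are
\begin{equation}\label{eq:products}
  b_{z}\cdot\bar b=-1,\quad b_{z}\cdot b_{z'}=-\tfrac12(z-z')^{2},\quad
  b_{z}\cdot b_{z',i}=z_{i}-z'_{i},\quad b_{z,i}\cdot b_{z',j}=\delta_{ij}.
\end{equation}
We denote the coordinates of $v$ in this basis by $v^{+},v_{z}^{-},v_{z}^{i}$. For $r\in\mathbb{Q}$,
let $\Lambda(z,r)$ be the $\cO$-module generated by $t^{-r}b_{z}$, $t^{r}\bar b$ and the $b_{z,i}$. It
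is self-dual: a vector $v$ lies in $\Lambda(z,r)$ if and only if $v\cdot\Lambda(z,r)\subseteq\cO$. The
signature enters through the identity $\nu(\sum_{i}s_{i}^{2})=2\min_{i}\nu(s_{i})$ for real series
$s_{i}$.

\begin{lem}\label{lem:selfdual}
  Let $M$ be generated by finitely many vectors, each a rational power of $t$ times a vector over
  $\K$. If $M\cdot M\subseteq\cO$, then $M$ is contained in some $\Lambda(z,r)$.
\end{lem}

\begin{proof}
  If $v^{+}=0$ for all generators, then their transverse coordinates lie in $\cO$, and we take $z=0$
  and $r$ sufficiently negative. Otherwise choose a generator $u$ for which $-r=\nu(u^{+})$ is minimal,
  and put $z=u^{\perp}/u^{+}$. This vector has entries in $\K$, and all $u_{z}^{i}$ vanish. From
  $u^{2}=-2u^{+}u_{z}^{-}$ we get $\nu(u_{z}^{-})\ge r$. For any generator $v$, the product
  $u\cdot v=-u^{+}v_{z}^{-}-v^{+}u_{z}^{-}$ then gives $\nu(v_{z}^{-})\ge r$. Finally
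  $\sum_{i}(v_{z}^{i})^{2}=v^{2}+2v^{+}v_{z}^{-}\in\cO$, so all $v_{z}^{i}$ lie in $\cO$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:regions}]
  We show that every rational $w\in C_{T}$ is a convex combination of integral points of $C_{T}$. Fix an
  edge $x$. By \eqref{eq:modules} and the triangle inequality, Lemma \ref{lem:selfdual} applies to
  $\sum_{y}t^{d(x,y)/2}M_{y}$. Let $\Lambda_{x}=\Lambda(z_{x},r_{x})$ contain this module. Then
  \eqref{eq:modules} remains true if we replace $M_{x}$ by $\Lambda_{x}$. Treating the edges one after
  the other, we obtain modules with
  \begin{equation}\label{eq:certificate}
    M_{x}\subseteq\Lambda_{x}\quad(x\in E),\qquad
    t^{(w_{f}-w_{e})/2}\,\Lambda_{e}\cdot\Lambda_{f}\subseteq\cO\quad(e\prec f).
  \end{equation}
  Conversely, \eqref{eq:certificate} implies \eqref{eq:modules} for any rational $w\in\sigma_{T}$.
  Indeed, self-duality gives $t^{d(x,y)/2}\Lambda_{x}\subseteq\Lambda_{y}$ for neighbours $x,y$, and
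  hence for all $x,y$.

  We now fix the $z_{x}$ and regard $\xi_{x}=\frac12w_{x}+r_{x}$ and $\zeta_{x}=\frac12w_{x}-r_{x}$ as
  variables. Since $\epsilon_{i}=b_{z,i}-z_{i}\bar b$, the first condition in \eqref{eq:certificate}
  reads
  \begin{equation*}
    \zeta_{x}\le\nu(K_{x}^{+}),\quad\xi_{x}\le\nu\big((K_{x})^{-}_{z_{x}}\big),\quad
    \xi_{x}+\zeta_{x}\le2\nu\big((K_{x})^{i}_{z_{x}}\big),\quad
    \xi_{f}-\zeta_{f}\le2\nu(z_{f}\cdot\epsilon_{y}),
  \end{equation*}
  for all $x,y\in E$, all $i$ and all $f\notin T$. In the second condition, the first two products in
  \eqref{eq:products} give
  \begin{equation*}
    \xi_{e}\le\xi_{f},\qquad\zeta_{e}\le\zeta_{f},\qquad
    \xi_{e}-\zeta_{f}\le2\min_{i}\nu(z_{e,i}-z_{f,i})\qquad(e\prec f).
  \end{equation*}
  The conditions from the other products, as well as $w_{e}\le w_{f}$, follow by averaging two of these
  three. Thus every rational solution of the displayed inequalities gives a point
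  $\xi+\zeta\in C_{T}$. Each inequality which is not void has the form $s\le n$ or $s\pm s'\le2n$, with
  variables $s,s'$ and $n\in\Z$.

  For $0<\theta<1$, let $\phi_{\theta}(s)$ be the even integer at distance less than $\theta$ from $s$ if
  there is one, and the nearest odd integer otherwise. This map is monotone and odd, fixes the integers,
  and commutes with translation by $2$. So applying it to all variables preserves the inequalities.
  Moreover $\int_{0}^{1}\phi_{\theta}(s)\,\df\theta=s$. Hence $w$ is the average of the finitely many
  integral points $\phi_{\theta}(\xi)+\phi_{\theta}(\zeta)$ of $C_{T}$. A vertex of $C_{T}$ must be one of
  them.
\end{proof}

\begin{remark}
  The module $t^{w_{x}/2}\Lambda_{x}$ consists of the momenta whose components, in a suitable light-cone
  frame, are of order $(t^{\zeta_{x}},t^{\xi_{x}},t^{(\xi_{x}+\zeta_{x})/2})$. This is the shape of the
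  modes used in \cite{Ma2} for massless wide-angle scattering. The $\Lambda(z,r)$ can be viewed as points
  of the Bruhat--Tits tree of the Lorentz group, and their successive choice follows the classical
  extension argument for Lipschitz maps (\cite{AP}).
\end{remark}

\appendix

\section{Polytopes}

We refer to \cite{Ziegler} for general background. The outer normal cone of a polytope $Q\subset\R^{E}$
at a vertex consists of the $w$ which attain their maximum over $Q$ there. The largest linear subspace of
this cone has dimension $|E|-\dim Q$. If $Q$ is full-dimensional, the extremal rays of the cone are the
outer normals of the facets through the vertex.

Let $P_{0}$ and $P_{1}$ be non-empty polytopes in the hyperplanes $\mu(E)=h$ and $\mu(E)=h+1$. Their
\emph{Cayley polytope} $Q=\Conv(P_{0}\cup P_{1})$ meets the hyperplane $\mu(E)=h+\frac12$ in
$\frac12(P_{0}+P_{1})$. The non-empty faces of this slice correspond bijectively to the faces of $Q$
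which meet both $P_{0}$ and $P_{1}$, and the dimension drops by one. If $Q$ is full-dimensional, a facet
meets both if and only if its normal is not proportional to $\one_{E}$.

A \emph{Hepp sector} is a cone $\{w_{x_{1}}\le\ldots\le w_{x_{n}}\}$ given by an ordering of $E$. A
polytope in a hyperplane $\mu(E)=h$ is a \emph{generalized permutahedron} if its support function is
linear on every Hepp sector. This class is closed under taking faces and contains the matroid polytopes
(see \cite{AA}).

\end{document}
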